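\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\q}{{\protect\underline{\mathsf{q}}}}
\newcommand{\vac}{\boldsymbol{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Bases for $\q$-vertex algebras of quantum currents]{Monomial bases for graded nonlocal $\q$-vertex algebras of quantum currents}
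\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find monomial bases and presentations for the graded nonlocal $\q$-vertex algebras generated by the Drinfeld currents of an untwisted quantum affine algebra. For $\q=q^{(\theta,\theta)}$, where $\theta$ is the highest root, the type, the restricted module and the weights of the currents are arbitrary. For the other positive powers of $q$ we determine exactly when such monomials form a basis. The main tool is a converse to quantum integrability. We also compute character formulae and construct, at every level, an algebra with the Andrews--Gordon character.
\end{abstract}

\maketitle

\section*{Introduction}

The relation $x_\alpha(z)^{c+1}=0$ of J. Lepowsky and M. Primc \cite{LP} governs the principal subspace $W(c\Lambda_0)$ of the level $c$ vacuum integrable $\slh$-module. As B. Feigin and A. Stoyanovsky showed in \cite{FS}, it leads to a basis indexed by Gordon's partitions. Its quantum counterpart,
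\begin{equation}\label{DM}
x^+(z)x^+(zq^2)\cdots x^+(zq^{2c})=0,
\end{equation}
was proved by J. Ding and T. Miwa \cite{DM} for the integrable highest weight $U_q(\slh)$-modules of level $c$ and for $L(\Lambda_0)^{\otimes c}$. For related integrability criteria see \cite{DF2} and \cite[Proposition 8.4]{Kong}.

To exploit \eqref{DM}, S. Ko\v{z}i\'{c} introduced graded nonlocal $\q$-vertex algebras in \cite{Ko2}. He showed that, in types $ADE$ and for $\q=q^2$, the currents $x_i^+(z)\otimes t^{n_i}$ of any weights $n_i\geq0$ generate such an algebra on every restricted module $L$. Denote this algebra by $V_{c,n}$ when $\g=\slt$, $L=L(\Lambda_0)^{\otimes c}$ and the weight is $n$. A basis of $V_{c,1}$ is given in \cite[Theorem 3.10]{Ko2}. Bases of $V_{1,0}$, which comes from \cite{Ko1}, and of $V_{c,n}$, $n>1$, are recorded in \cite[Remark 3.12]{Ko2}, where the case $n=0$, $c>1$ is left open. To our knowledge, no basis has been found in higher rank or for nonintegrable modules.

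In this paper we treat all types, all restricted modules and all weights. The arguments of \cite{Ko2} depend on the Frenkel--Jing realization, which is not available in this generality, so we work directly with Drinfeld's relations.

Section \ref{sec1} fixes the notation. In particular, $s_i=(\alpha_i,\alpha_i)/2$, $q_i=q^{s_i}$ and $\ell=\max s_i$.

In Section \ref{sec2} we ask which regularized products $x_{i_1}^+(u_1z)\cdots x_{i_k}^+(u_kz)$ vanish on $L$. The set of pairs $(i_a,u_a)$ is called \emph{null} if the product vanishes, and \emph{unmixed} if $u_b/u_a\neq q^{(\alpha_{i_a},\alpha_{i_b})}$ whenever $i_a$ and $i_b$ are adjacent nodes. An \emph{$i$-string} is a set of the form $\{(i,u),(i,uq_i^2),\ldots,(i,uq_i^{2m})\}$. We prove the following converse to \eqref{DM}.

\begin{thm*}[\ref{zeros}]
For every restricted module $L\neq0$ there is a unique $c=c(L)\in\ZZ_{\geq0}\cup\{\infty\}$ such that an unmixed set is null if and only if it contains, for some $i$, an $i$-string of length $c_i+1$, where $c_i=c\ell/s_i$.
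\end{thm*}

For an integrable highest weight module, $c(L)$ is the level.

In Section \ref{sec3} we construct the bases. Put $x_i(z,t)=x_i^+(z)\otimes t^{n_i}$ and define $m_i$ by $q_i^2=\q^{m_i}$. To a monomial
\begin{equation}\label{monomial}
x_{i_1}(z,t)_{r_1}\cdots x_{i_k}(z,t)_{r_k}\vac,\qquad r_1,\ldots,r_k\leq-1,\quad k\geq0,
\end{equation}
attach the \emph{positions} $\pi_1=0$, $\pi_{l+1}=\pi_l+n_{i_l}-r_l-1$, $l<k$. The monomial is \emph{admissible} if
\begin{enumerate}
\item[(a1)] $i_l<i_{l+1}$ whenever $\pi_l=\pi_{l+1}$;
\item[(a2)] for no $i$ does $\{\pi_l: i_l=i\}$ contain an arithmetic progression with $c_i+1$ terms and difference $m_i$.
\end{enumerate}

\begin{cor*}[\ref{cases}(a)]
Let $\q=q^{2\ell}$. For every $\g$, every restricted module on which the currents are nonzero and all weights $n_i\geq0$, the admissible monomials form a basis of the graded nonlocal $\q$-vertex algebra generated by the $x_i(z,t)$.
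\end{cor*}

This covers all the algebras generated by currents in \cite{Ko2}, including $V_{c,0}$. It is a case of our main result, Theorem \ref{main}, which allows other positive powers of $q$ and rescaled currents, gives a presentation, and says exactly when the admissible monomials form a basis. When they do not, we still identify the algebra inside an explicit associative algebra, but we do not find its basis.

Finally, we turn to characters. The formula of \cite[Theorem 3.13]{Ko2} extends to all types, while the character of $V_{c,0}$ is the generalization of the Rogers--Ramanujan series studied by K. Bringmann, K. Mahlburg and K. Nataraj \cite{BMN}. It is pointed out in \cite{Ko2} that the character of $V_{c,1}$ differs from the classical one for $c>1$. We show that a different generator restores it.

\begin{thm*}[\ref{gordon}]
At level $c$ and for $\q=q^{-2c-2}$, the Ding--Feigin current of $U_q(\slh)$, multiplied by $q^{-2d}$, generates a graded nonlocal $\q$-vertex algebra with a monomial basis indexed by Gordon's partitions. The corresponding character equals the character of $W(c\Lambda_0)$.
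\end{thm*}

\section{Preliminaries}\label{sec1}

\subsection{Quantum affine algebras and restricted modules}

We work over a field $\FF\supseteq\mathbb{C}(q^{1/2})$. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of a simple Lie algebra $\g$, with $I$ totally ordered. Let $s_i$ be the coprime positive integers for which $b_{ij}=s_ia_{ij}$ is symmetric, let $\ell$ be their least common multiple, and put $q_i=q^{s_i}$. We have
\begin{equation}\label{ineq}
|b_{ij}|<s_i+s_j\qquad\text{for }i\neq j.
\end{equation}

We use the Drinfeld realization \cite{D} of $U_q(\widehat{\g})$ as normalized in \cite[Section 1.2]{Ko2}. The generators are $x_i^\pm(k)$, $a_i(k)$, $K_i^{\pm1}$, $q^{\pm d}$ and the central $\gamma^{\pm1/2}$. The $a_i(k)$ with $k>0$ commute with each other and with the $K_j$. Conjugation by $q^d$ multiplies $x_i^\pm(k)$ and $a_i(k)$ by $q^k$. Set
\begin{align*}
e_i(z)&=zx_i^+(z)=\sum_{k\in\ZZ}x_i^+(k)z^{-k},\\
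\Psi_i(z)&=K_i\exp\Big((q_i-q_i^{-1})\sum_{k>0}\gamma^{k/2}a_i(k)z^{-k}\Big),\\
\Phi_i(z)&=K_i^{-1}\exp\Big(-(q_i-q_i^{-1})\sum_{k>0}\gamma^{k/2}a_i(-k)z^{k}\Big).
\end{align*}
Put $g_{ij}(z,w)=z-q^{b_{ij}}w$ and $\varepsilon_{ij}=-1$ if $a_{ij}\neq0$, and $g_{ij}=\varepsilon_{ij}=1$ if $a_{ij}=0$. The defining relations give
\begin{align}
&K_ie_j(z)K_i^{-1}=q^{b_{ij}}e_j(z),\quad
[a_i(k),e_j(z)]=\frac{q^{kb_{ij}}-q^{-kb_{ij}}}{k(q_i-q_i^{-1})}\gamma^{-|k|/2}z^ke_j(z),\label{heis}\\
&g_{ij}(z,w)f(z)e_j(w)=\varepsilon_{ij}\,g_{ji}(w,z)e_j(w)f(z)\qquad\text{for }f=e_i,\Psi_i,\Phi_i,\label{exch}\\
&(q_i-q_i^{-1})[e_i(z),x_j^-(r)]=\delta_{ij}\big((z/\gamma)^r\Psi_i(z)-(\gamma z)^r\Phi_i(z)\big),\label{ef}\\
&\Sym_{z_1,\ldots,z_m}\sum_{s=0}^m(-1)^s\genfrac{[}{]}{0pt}{}{m}{s}_{q_i}e_i(z_1)\cdots e_i(z_s)e_j(z_0)e_i(z_{s+1})\cdots e_i(z_m)=0,\label{serre}
\end{align}
where $i\neq j$ and $m=1-a_{ij}$ in \eqref{serre}.

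A module is \emph{restricted} if each of its vectors is killed by $x_i^\pm(k)$ and $a_i(k)$ for all large $k$. Throughout, $L$ is a nonzero restricted module and $\EE(L)=\Hom(L,L((z)))$.

\begin{lem}\label{inv}
Let $G(z)=\exp\big(\sum_{k>0}\kappa_ka_i(k)z^{-k}\big)$ with $\kappa_k\in\FF[\gamma^{\pm1/2}]$. Then $G(z)^{\pm1}v\in L[z^{-1}]$ for all $v\in L$. Hence right multiplication by $G(z)$ is a bijection of $\EE(L)$.
\end{lem}

\begin{proof}
Since $[x_i^+(k),x_i^-(r)]v=0$ when $k$ and $r$ are both large, \eqref{ef} gives $\Psi_i(z)v\in L[z^{-1}]$. Let $R$ be the quotient of $\FF[a_i(1),a_i(2),\ldots]$ by the annihilator of $v$. Then both $Q=(q_i-q_i^{-1})\sum_{k>0}a_i(k)\xi^k$ and $P=\exp Q$ lie in $R[\xi]$. Modulo any prime ideal of $R$, comparison of degrees in $P'=Q'P$ gives $Q'=0$. So the finitely many nonzero $a_i(k)\in R$ are nilpotent, and the lemma follows.
\end{proof}

In particular, right multiplication by $\Psi_i(uz)$, $u\in\FF^\times$, is injective on $\EE(L)$. So is left multiplication by the invertible power series $\Phi_i(uz)$.

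\subsection{Graded nonlocal \texorpdfstring{$\q$}{q}-vertex algebras}\label{qva}

We recall what we need from \cite[Section 2]{Ko2}. Let $\q$ be a nonzero integer power of $q$, let $[h]=1+\q+\cdots+\q^{h-1}$, and put $\EE(L)_t=\EE(L)\otimes\FF[t]$, $\vac=1\otimes1$. The element $f(z)\otimes t^\alpha$ is homogeneous of \emph{weight} $\alpha$.

A set $\mathcal S$ of homogeneous elements is \emph{quasi-commutative} if for each sequence $f_l(z)\otimes t^{\alpha_l}$, $1\leq l\leq k$, in $\mathcal S$ there is a polynomial $p$, with $p(1)=1$ and no zeros in $\q^{\ZZ_{\geq0}}$, such that
\[
\prod_{a<b}p(z_b/z_a)\,f_1(z_1)f_2(z_2\q^{\alpha_1})\cdots f_k(z_k\q^{\alpha_1+\cdots+\alpha_{k-1}})\in\Hom(L,L((z_1,\ldots,z_k))).
\]
For a pair of elements and any such $p$ one sets
\begin{gather*}
(f(z)\otimes t^\alpha)_{-1}(f'(z)\otimes t^\beta)=\big(p(z/z_1)f(z_1)f'(z\q^\alpha)\big)\big|_{z_1=z}\otimes t^{\alpha+\beta},\\
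\mathcal D(f(z)\otimes t^\alpha)=\frac{f(z\q)-f(z)}{z(\q-1)}\otimes t^{\alpha+1}.
\end{gather*}
The other products are $a_{-h-1}b=(\mathcal D^ha)_{-1}b/[h]!$ and $a_hb=0$, $h\geq0$.

By \cite[Theorem 2.14 and Remark 2.15]{Ko2}, a quasi-commutative set $\mathcal S$ generates a graded nonlocal $\q$-vertex algebra. It is spanned by the monomials $a^{(1)}_{r_1}\cdots a^{(k)}_{r_k}\vac$ with $a^{(l)}\in\mathcal S$, $r_l<0$, and it is a unital associative algebra under $ab=a_{-1}b$.

\section{Zeros of products of quantum currents}\label{sec2}

\subsection{Regularized products}

Give each variable $z_a$ a colour $i_a\in I$ and set
\[
E(z_1,\ldots,z_k)=\prod_{a<b}g_{i_ai_b}(z_a,z_b)\,e_{i_1}(z_1)\cdots e_{i_k}(z_k).
\]
By \eqref{exch}, a permutation of the coloured variables changes $E$ at most by a sign, and $E$ is antisymmetric in the variables of each colour. Any variable can be moved to the rightmost place, so $E\in\Hom(L,L((z_1,\ldots,z_k)))$.

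A \emph{point} is a pair $(i,u)\in I\times\FF^\times$, with \emph{colour} $i$ and \emph{coordinate} $u$. A \emph{configuration} is a finite multiset $M=\{(i_1,u_1),\ldots,(i_k,u_k)\}$ of points, and a \emph{set} is a configuration without repetitions. Unions are taken with multiplicities, and $\omega M$ is obtained by multiplying all coordinates by $\omega\in\FF^\times$. Define, up to sign,
\[
E_M(z)=E(u_1z,\ldots,u_kz)\in\EE(L),\qquad E_\emptyset(z)=1,
\]
and call $M$ \emph{null} if $E_M(z)=0$. For $M'=\{(j_1,u'_1),\ldots,(j_l,u'_l)\}$ we have
\begin{equation}\label{factor}
E(u_1z,\ldots,u_kz,u'_1w,\ldots,u'_lw)=\prod_{a,b}g_{i_aj_b}(u_az,u'_bw)\,E_M(z)E_{M'}(w).
\end{equation}
We shall use the following facts freely.
\begin{itemize}
\item A configuration with a repeated point is null.
\item If $M$ is null, so are $\omega M$ and, by \eqref{factor}, $M\cup M'$.
\item Each coefficient of $E_M(z)v$ is a Laurent polynomial in the coordinates. So if $M\cup\omega M'$ is null for infinitely many $\omega$, it is null for all $\omega$.
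\end{itemize}

We call $(i,u')$ a \emph{successor} of $(j,u)$, and $(j,u)$ a \emph{predecessor} of $(i,u')$, if $g_{ij}(u',u)=0$, that is, if $a_{ij}\neq0$ and $u'=q^{b_{ij}}u$. A configuration is \emph{unmixed} if none of its points has a successor of another colour in it. For $p=(j,u)$ and $k\in\ZZ$ put $p_k=(j,uq_j^{2k})$. The set $\{p_0,\ldots,p_m\}$ is a \emph{$j$-string} of length $m+1$.

For $p=(j,u)\in M$ define
\begin{align*}
A_p^M&=\prod_{(i,u')\in M\setminus p}g_{ij}(u'z,uz)\;E_{M\setminus p}(z)\Psi_j(uz),\\
B_p^M&=\prod_{(i,u')\in M\setminus p}g_{ji}(uz,u'z)\;\Phi_j(uz)E_{M\setminus p}(z).
\end{align*}
By Lemma \ref{inv}, $A^M_p=0$ if and only if $p$ has a successor in $M$ or $M\setminus p$ is null. Likewise, $B_p^M=0$ if and only if $p$ has a predecessor in $M$ or $M\setminus p$ is null. We set $B^M_p=0$ for $p\notin M$. When $M$ is a string, part (b) below is a difference equation of the kind found by Ding and Feigin \cite{DF1}.

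\begin{lem}\label{comm}
\begin{enumerate}[(a)]
\item With signs independent of $r$ and of the coordinates,
\begin{equation}\label{commf}
(q_j-q_j^{-1})[E_M(z),x_j^-(r)]=z^r\sum_{p=(j,u)\in M}\big(\pm(u/\gamma)^rA_p^M\pm(\gamma u)^rB_p^M\big).
\end{equation}
\item Suppose that $\gamma$ acts as a scalar and that $M$ is a null set. If $p=(j,u)\in M$ and $p'=(j,\gamma^{-2}u)$, then $A_p^M=\pm B_{p'}^M$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{ef} to each factor $e_j(z_a)$ of $E(z_1,\ldots,z_k)$. Use \eqref{exch} to move $\Psi_j(z_a)$ to the far right and $\Phi_j(z_a)$ to the far left. Each resulting term lies in $\Hom(L,L((z_1,\ldots,z_k)))$, and the substitution $z_a=u_az$ gives (a). Part (b) follows because the sequences $(\beta^r)_{r\in\ZZ}$, $\beta\in\FF^\times$, are linearly independent.
\end{proof}

The next lemma is the well-known wheel condition (see \cite{En} and \cite[Section 5]{CJKT}). We include a proof for our class of modules.

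\begin{lem}\label{wheel}
If $a=-a_{ij}>0$, the set $\{(j,uq_i^a),(i,u),(i,uq_i^2),\ldots,(i,uq_i^{2a})\}$ is null.
\end{lem}

\begin{proof}
Let $m=a+1$. Number the points $0,\ldots,m$ in the given order, read indices modulo $m+1$, and denote the coordinates by $u_k$. Point $k+1$ is the only successor of point $k$ in the set. Put $\beta_k=u_{k+1}/u_k$ and $\xi_k=z_k/z_{k+1}$.

Multiply \eqref{serre} by all the factors $g(z_l,z_k)$, $l\neq k,k+1$, taken with the appropriate colours. None of them vanishes at $(u_0,\ldots,u_m)$. Apply the result to $v\in L$ and take a homogeneous component. The term belonging to an ordering $\tau$ of the variables becomes
\[
C_\tau H\prod_{k\in S_\tau}(1-\beta_k\xi_k)^{-1},
\]
expanded in nonnegative powers of the $\xi_k$. Here $S_\tau$ consists of those $k$ for which $z_{k+1}$ stands to the left of $z_k$, the Laurent polynomial $H$ is a homogeneous component of $E(z_0,\ldots,z_m)v$, and $C_\tau$ is a homogeneous scalar Laurent polynomial with $C_\tau(u_0,\ldots,u_m)\neq0$.

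Set $z_m=1$ and use $\xi_0,\ldots,\xi_{m-1}$ as variables, so that $\xi_m=(\xi_0\cdots\xi_{m-1})^{-1}$. If $k\notin S_\tau$ for some $k<m$, the powers of $\xi_k$ in this term are bounded above. Hence, for large $N$, only the ordering $z_m,\ldots,z_1,z_0$ contributes to the coefficient of $(\xi_0\cdots\xi_{m-1})^N$. Its contribution is $(\beta_0\cdots\beta_{m-1})^N$ times the value of $C_\tau H$ at $\xi_k=\beta_k^{-1}$. Thus $H(u_0,\ldots,u_m)=0$.
\end{proof}

\subsection{Moving and recolouring strings}

In this subsection $\gamma$ acts as a scalar. Call $p\in M$ \emph{free} if none of the points $p_k$, $k\geq0$, has a successor in $M$. In that case $p_k\notin M$ for $k>0$.

\begin{lem}\label{slide}
Let $M$ be a null set, and let $p=(j,u)$ be a free point of $M$ such that $M\setminus p$ is not null. Then $\gamma^2=q_j^{2m}$ for some integer $m\geq0$, the string $\Sigma=\{p_{-m},\ldots,p_0\}$ lies in $M$, and $p_{-m}$ has no predecessor in $M$. Moreover, $(M\setminus\Sigma)\cup\omega\Sigma$ is null for all $\omega$.
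\end{lem}

\begin{proof}
Put $p'=(j,\gamma^{-2}u)$. Starting from $M_0=M$, we construct null sets $M_k\subseteq M\cup\{p_1,\ldots,p_k\}$ such that $p_k\in M_k$ and $M_k\setminus p_k$ is not null.

Suppose that $M_k$ is given. The point $p_k$ has no successor in $M_k$, so $A_{p_k}^{M_k}\neq0$. By Lemma \ref{comm}(b), $B^{M_k}_{p'_k}\neq0$. Thus $p'_k$ lies in $M_k$ and has no predecessor there, and $M_k\setminus p'_k$ is not null. Now consider the null set $M'=M_k\cup\{p_{k+1}\}$. We have $A^{M'}_{p_k}=0$, and therefore $B^{M'}_{p'_k}=0$. The new point $p_{k+1}$ has no successor in $M_k$, so $p'_k$ has no predecessor in $M'$. Hence $M_{k+1}=M'\setminus p'_k$ is null. Since $M_{k+1}\setminus p_{k+1}=M_k\setminus p'_k$ is not null, the construction continues.

The points $p'_k$ are distinct and $M$ is finite, so $p'_k\in\{p_1,\ldots,p_k\}$ for some $k$. Therefore $\gamma^2=q_j^{2m}$ with $m\geq0$, and $p'_k=p_{k-m}$ for all $k$. For $k\leq m$, the inclusion $p_{k-m}\in M_k$ forces $p_{k-m}\in M$. We have already seen that $p_{-m}=p'_0$ has no predecessor in $M$. Finally, $M_k=(M\setminus\Sigma)\cup q_j^{2k}\Sigma$ is null for all $k\geq0$, which gives the last claim.
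\end{proof}

\begin{lem}\label{recolour}
Let $a_{ij}<0$, and let $\Sigma$ be a $j$-string such that $M\cup\omega\Sigma$ is null for all $\omega$. Then there is an $i$-string $\Theta$ such that $M\cup\omega\Theta$ is null for all $\omega$.
\end{lem}

\begin{proof}
Let $a=-a_{ij}$ and let $m$ be the length of $\Sigma$. Choose $N>a$ with $s_iN>s_j(m-1)$, and put $\Theta=\{(i,q_i^{2s}):0\leq s<N\}$. It suffices to treat the infinitely many $\omega$ which are not of the form $uq^k\gamma^l$ with $u$ a coordinate of $M$ and $k,l\in\ZZ$. Put $\theta_s=\omega q_i^{2s+a}$ and
\[
P^-(y)=\prod_{s=-a}^{-1}(y-\theta_s),\qquad P(y)=\prod_{s=0}^{N-a-1}(y-\theta_s),\qquad P^+(y)=\prod_{s=N-a}^{N-1}(y-\theta_s).
\]
Up to nonzero constants,
\[
\prod_{(i,u')\in\omega\Theta}g_{ij}(u',y)=P(y)P^+(y),\qquad \prod_{(i,u')\in\omega\Theta}g_{ji}(y,u')=P(y)P^-(y).
\]
By Lemma \ref{wheel}, $\omega\Theta\cup\{(j,y)\}$ is null for each root $y$ of $P$. Therefore
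\[
E_{M\cup\omega\Theta\cup\{(j,y_1),\ldots,(j,y_l)\}}(z)=P(y_1)\cdots P(y_l)\,H_l(y_1,\ldots,y_l;z),
\]
where the coefficients of $H_lv$ are Laurent polynomials in $y_1,\ldots,y_l$.

Write \eqref{commf} for this configuration. Every term is divisible by $P(y_1)\cdots P(y_l)$, and we divide by it. Up to nonzero constants, powers of $z$ and the factors $g$ involving a point of $M$, the point $(j,y_k)$ then contributes the two terms
\begin{align}
&(y_k/\gamma)^r\,P^+(y_k)\prod_{h\neq k}(y_h-q_j^2y_k)\;H_{l-1}\Psi_j(y_kz),\label{termA}\\
&(\gamma y_k)^r\,P^-(y_k)\prod_{h\neq k}(y_k-q_j^2y_h)\;\Phi_j(y_kz)H_{l-1},\label{termB}
\end{align}
where $y_k$ is omitted from the arguments of $H_{l-1}$.

Now set $y_k=\theta_{N-1}q_j^{2-2k}$ and let $1\leq l\leq m$. All the terms \eqref{termA} vanish, because $P^+(y_1)=0$ and $y_{k-1}=q_j^2y_k$. The choice of $N$ gives $P^-(y_l)\neq0$. By the choice of $\omega$, the suppressed factors $g$ do not vanish, and $(\gamma y_l)^r$ occurs only in the term \eqref{termB} with $k=l$. The scalar factor of that term is nonzero. Consequently,
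\[
H_l(y_1,\ldots,y_l;z)=0\quad\text{implies}\quad H_{l-1}(y_1,\ldots,y_{l-1};z)=0.
\]
By hypothesis, $H_m(\beta y_1,\ldots,\beta y_m;z)=0$ whenever $\prod_kP(\beta y_k)\neq0$, and hence for all $\beta\in\FF^\times$. Descending from $l=m$, we get $E_{M\cup\omega\Theta}(z)=H_0=0$.
\end{proof}

\subsection{A converse to quantum integrability}

We can now prove the main result of this section.

\begin{thm}\label{zeros}
There is a unique $c=c(L)\in\ZZ_{\geq0}\cup\{\infty\}$ such that an unmixed set is null if and only if it contains, for some $i$, an $i$-string of length $c_i+1$, where $c_i=c\ell/s_i$. If $c<\infty$ and $\gamma$ acts as a scalar, then $\gamma^2=q^{2\ell c}$.
\end{thm}

\begin{proof}
Uniqueness is clear, and $c=\infty$ if no unmixed set is null. Assume that some unmixed set is null. In Steps 1--3 we also assume that $\gamma$ is a scalar.

\emph{Step 1: free points.} Say that two points are in the same \emph{class} if the ratio of their coordinates lies in $q^\ZZ$. Every class which meets an unmixed set $M$ contains a free point of $M$. Indeed, among the points $(j,u_0q^h)$ of $M$ in this class, let $p$ be one of maximal \emph{height} $h+s_j$. For $k\geq0$, the successor $p_{k+1}$ of $p_k$ is higher than $p$. The successors of $p$ of other colours are not in $M$, as $M$ is unmixed. For $k\geq1$, a successor of $p_k$ of colour $i\neq j$ has height $h+2ks_j+b_{ij}+s_i$, which exceeds $h+s_j$ by \eqref{ineq}.

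\emph{Step 2: for each $i$ there is a null set all of whose points have colour $i$.} Call a point of $M$ \emph{impure} if its class contains a point of $M$ of a colour other than $i$. Choose an unmixed null set $M$ with the fewest impure points, and suppose that it has one. By Step 1 it has a free impure point $p$, and $M\setminus p$ is not null by minimality. Apply Lemma \ref{slide}, and then apply Lemma \ref{recolour} along a path in the Dynkin diagram from the colour of $p$ to $i$. We obtain a string $\Sigma\subseteq M$ containing $p$ and an $i$-string $\Theta$ such that $(M\setminus\Sigma)\cup\omega\Theta$ is null for all $\omega$. Choose $\omega$ so that $\omega\Theta$ lies in a class which does not meet $M$. This gives an unmixed null set with fewer impure points, a contradiction.

\emph{Step 3: null strings.} Let $M$ be a null set of colour $i$ of least cardinality. It is nonempty since $L\neq0$. By Step 1 and Lemma \ref{slide}, $\gamma^2=q_i^{2m}$ and $M=M'\cup\Sigma$, where $\Sigma$ is a string of length $m+1$ and $M'\cup\omega\Sigma$ is null for all $\omega$. Suppose that $M'\neq\emptyset$, and let $p$ be a free point of $M'$. Then $M'\cup\{p_1,\ldots,p_{m+1}\}$ is again a null set of least cardinality, and $p_{m+1}$ is free in it. Lemma \ref{slide} says that $p_1$ has no predecessor in this set, which is false. Hence $M=\Sigma$.

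The integer $s_im$ is determined by $\gamma$. It is therefore the same for all $i$, and equals $\ell c$ for some integer $c\geq0$. Thus all $i$-strings of length $c_i+1$ are null. Conversely, an unmixed null set contains a minimal null subset, and by Step 1 and Lemma \ref{slide} this subset contains such a string.

\emph{Step 4: arbitrary $\gamma$.} Extending scalars, we may assume that $\FF$ is algebraically closed. Let $M$ be an unmixed null set. It is also null on $L\otimes_{\FF[\gamma]}\FF(\gamma)$, a restricted module over the field $\FF(\gamma)$ on which $\gamma$ is a scalar with $\gamma^2\notin q^\ZZ$. By the scalar case this module is zero. So $L$ is the sum of its submodules $L'=\ker(\gamma-\beta)^k$, $\beta\in\FF^\times$, $k\geq1$.

Fix such an $L'\neq0$. It has a filtration with $k$ quotients, on each of which $\gamma=\beta$. By the scalar case, $\beta^2=q^{2\ell c'}$ with $0\leq c'<|M|$, and the theorem holds with $c'$ on every nonzero quotient. If $\Sigma$ is an $i$-string of length $c'_i+1$, then $E_\Sigma(z_1)\cdots E_\Sigma(z_k)=0$ on $L'$. By \eqref{factor}, the $i$-strings of length $k(c'_i+1)$ are null on $L'$.

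Suppose that an $i$-string $\{p_0,\ldots,p_l\}$ with $l>c'_i$ is null on $L'$. Only $A_{p_l}$ and $B_{p_0}$ survive in \eqref{commf}, and the cases $r=0,1$ give $(q_i^{2l}-\gamma^2)A_{p_l}=0$. The operator $q_i^{2l}-\gamma^2$ is invertible on $L'$, so $\{p_0,\ldots,p_{l-1}\}$ is null on $L'$. Hence the $i$-strings of length $c'_i+1$ are null on $L'$, and the theorem holds for $L'$ with $c'$. It then holds for $L$ with the largest of the numbers $c'$.
\end{proof}

\begin{rem}\label{level}
If $\gamma$ is a scalar and $\gamma^2\notin q^{2\ell\ZZ_{\geq0}}$, then $c(L)=\infty$. If $L$ is an integrable highest weight module of level $c\geq1$, then $\gamma=q^{\ell c}$. Its restriction to the copy of $U_{q_i}(\slh)$ attached to a long simple root (see \cite{Beck}) is a sum of integrable highest weight modules, so \eqref{DM} provides a null string. Hence $c(L)=c$. In the same way, $c(L)=c$ for the module $L(\Lambda_0)^{\otimes c}$ of \cite{Ko2}.
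\end{rem}

There are no further linear relations among the $E_M(z)$. As in \cite[Lemma 3.8]{Ko2}, we separate them by means of the Heisenberg subalgebra.

\begin{lem}\label{indep}
For each non-null configuration $M$, let $G_M(z)$ be a series as in Lemma \ref{inv}, for example $1$. Then the elements $z^hE_M(z)G_M(z)$, $h\in\ZZ$, are linearly independent.
\end{lem}

\begin{proof}
For fixed $M$ they are independent, because $E_M(z)G_M(z)$ is a nonzero element of $\EE(L)$. By \eqref{heis} they are eigenvectors of the operators $f\mapsto k(q_i-q_i^{-1})z^{-k}[\gamma^{k/2}a_i(k),f]$, $k>0$, with eigenvalues
\[
\sum_{(j,u)\in M}(q^{kb_{ij}}-q^{-kb_{ij}})u^k.
\]
The matrix $(q^{kb_{ij}}-q^{-kb_{ij}})_{i,j}$ is invertible: by \eqref{ineq}, the diagonal term of its determinant has higher degree in $q$ than any other. So the eigenvalues determine all power sums of the coordinates of each colour, and therefore determine $M$.
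\end{proof}

\section{Graded nonlocal \texorpdfstring{$\q$}{q}-vertex algebras for \texorpdfstring{$U_q(\widehat{\g})$}{Uq(g)}}\label{sec3}

\subsection{Words and monomials}

We first make the derivation $\mathcal D$ inner. Let $x_i\in\EE(L)_t$, $i\in I$, be homogeneous of weights $n_i\geq0$. Assume that, together with $y=z^{-1}\otimes t$, they form a quasi-commutative set. Let $V$ be the graded nonlocal $\q$-vertex algebra generated by the $x_i$ alone.

Let $F$ be the free associative algebra on letters $X_i$ and $Y$ of weights $n_i$ and $1$. For homogeneous $f\in F$ put
\begin{equation}\label{Ddef}
\sigma(f)=\q^{\wt f}f,\qquad Df=\frac{Yf-\sigma(f)Y}{\q-1}.
\end{equation}
Then $D(ff')=D(f)f'+\sigma(f)D(f')$. So the subalgebra $F_0$ generated by all $D^hX_i$, $h\geq0$, is $D$-stable.

Let $\rho\colon F\to\EE(L)_t$ be the homomorphism for the $(-1)$st product given by $X_i\mapsto x_i$ and $Y\mapsto y$. Its kernel $J$ is graded, and we denote its image by $\widetilde V$. For $a=f(z)\otimes t^\alpha$ we have
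\[
ya=z^{-1}f(z\q)\otimes t^{\alpha+1},\qquad ay=\q^{-\alpha}z^{-1}f(z)\otimes t^{\alpha+1}.
\]
Hence $\rho D=\mathcal D\rho$ and $V=\rho(F_0)$.

Define a linear map $\partial$ on $F$ by $\partial X_i=0$, $\partial Y=1$ and $\partial(ff')=\partial(f)\sigma(f')+f\partial(f')$. Its kernel is a graded $D$-stable subalgebra, so it contains $F_0$. Thus
\begin{equation}\label{partial}
\partial(Y^hf)=[h]Y^{h-1}\sigma(f)\qquad\text{for }f\in F_0.
\end{equation}
This gives a $\q$-analogue of Lazard elimination,
\begin{equation}\label{lazard}
F=\bigoplus_{h\geq0}Y^hF_0.
\end{equation}
Indeed, the sum is all of $F$ by \eqref{Ddef}, and it is direct by \eqref{partial}.

Suppose that a set $\mathcal W$ of words has the following properties.
\begin{enumerate}
\item[(w1)] The elements $\rho(w)$, $w\in\mathcal W$, are linearly independent.
\item[(w2)] For each word $w\notin J$ there is $w'\in\mathcal W$, obtained by permuting the letters $X_i$ of $w$ among their places, such that $\rho(w)\in\FF\rho(w')$.
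\item[(w3)] $Yw\in\mathcal W$ if and only if $w\in\mathcal W$.
\end{enumerate}
Let $\mathcal W_0$ consist of the words in $\mathcal W$ which do not begin with $Y$. For each $w\in\mathcal W_0$ choose any factorization $w=w_1Y^{h_1}\cdots w_kY^{h_k}$, where $h_l\geq0$ and the $w_l$ are nonempty words in the $X_i$. Set
\[
b_w=\rho(w_1)_{-h_1-1}\cdots\rho(w_k)_{-h_k-1}\vac\in V.
\]

\begin{lem}\label{words}
\begin{enumerate}[(a)]
\item The elements $b_w$, $w\in\mathcal W_0$, are linearly independent.
\item Suppose that $J$ is generated by a set $R\subseteq F_0$ of homogeneous elements. Then the $b_w$ form a basis of $V$, and $V\cong F_0/J_0$, where $J_0$ is the smallest $D$-stable ideal of $F_0$ containing $R$.
\item If the $b_w$ span $V$, then $\partial J\subseteq J$.
\end{enumerate}
\end{lem}

\begin{proof}
By (w1)--(w3), $\rho(\mathcal W)$ is a basis of $\widetilde V$, left multiplication by $y$ is injective, and $\rho(\mathcal W_0)$ projects to a basis of $\widetilde V/y\widetilde V$.

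The element $b_w$ is a nonzero multiple of $\rho\big(D^{h_1}(w_1)\cdots D^{h_k}(w_k)\big)$. Call a pair of letters in a word an \emph{inversion} if the left one is $Y$ and the right one is not. By \eqref{Ddef}, the product $D^{h_1}(w_1)\cdots D^{h_k}(w_k)$ is a nonzero multiple of $w$ plus a combination of rearrangements of $w$ with more inversions. (Thus $\rho(w)$ plays the role of the leading term in \cite{Ko2}.) The permutations in (w2) preserve the number of inversions. By triangularity, the $b_w$ also project to a basis of $\widetilde V/y\widetilde V$. This proves (a), and shows that the $b_w$ span $V$ if and only if $V\cap y\widetilde V=0$.

(b) The ideal $J_0$ is graded and lies in $J$. By \eqref{Ddef}, $J_0Y\subseteq YJ_0+J_0$. Together with \eqref{lazard}, this shows that $\bigoplus_hY^hJ_0$ is a two-sided ideal of $F$. It contains $R$, so it equals $J$. Hence $F_0\cap(J+YF)=J_0$, which gives both $V\cap y\widetilde V=0$ and $F_0\cap J=J_0$.

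(c) Let $\sum_hY^hf_h\in J$ with $f_h\in F_0$. Since $V\cap y\widetilde V=0$ and multiplication by $y$ is injective, we find successively that $f_0,f_1,\ldots\in J$. Now apply \eqref{partial}.
\end{proof}

\subsection{Bases and presentations}

Let $\q=q^\nu$ with $\nu\in\ZZ_{>0}$, and put $m_i=2s_i/\nu$. Fix weights $n_i\in\ZZ_{\geq0}$ and scalars $u_i\in\FF^\times$ such that
\begin{equation}\label{nopoles}
u_j\q^k\neq q^{\pm b_{ij}}u_i\qquad\text{whenever }a_{ij}<0\text{ and }k\in\ZZ_{\geq n_i}.
\end{equation}
We take $x_i=x_i(z,t)=x_i^+(u_iz)\otimes t^{n_i}$. We assume that $c=c(L)\neq0$, since otherwise all the $x_i$ vanish.

The \emph{position} of a letter in a word is the total weight of the letters to its left. Let $M(w)$ be the configuration with one point $(i,u_i\q^\pi)$ for each letter $X_i$ of $w$ at position $\pi$. It is unmixed by \eqref{nopoles}. Let $\mathcal W$ be the set of words whose letters $X_{i_1},\ldots,X_{i_k}$ and their positions $\pi_1,\ldots,\pi_k$ satisfy conditions (a1) and (a2) of the Introduction. If each factor $w_l$ is taken to be a single letter, the $b_w$ are exactly the admissible monomials \eqref{monomial}.

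\begin{pro}\label{model}
The $x_i$ and $y$ form a quasi-commutative set, and $\mathcal W$ satisfies {\rm(w1)--(w3)}. The evaluation at $t=1$ is injective on $\widetilde V$. The ideal $J$ is generated by
\begin{equation}\label{rel1}
g_{ij}(u_i,u_j)X_iX_j-\varepsilon_{ij}\,g_{ji}(u_j,u_i)X_jX_i,\qquad n_i=n_j=0,
\end{equation}
and, if $c<\infty$, by the words
\begin{equation}\label{rel2}
X_iw_1X_iw_2\cdots w_{c_i}X_i,\qquad \wt w_1=\cdots=\wt w_{c_i}=m_i-n_i.
\end{equation}
\end{pro}

\begin{proof}
We have $g_{ij}(u_i,u_j\q^k)\neq0$ for all $i,j$ and $k\geq n_i$. For $i\neq j$ this follows from \eqref{nopoles}, and for $i=j$ from $\nu>0$. So the factors $g$ which regularize the product belonging to a word have no zeros with $z_b/z_a\in\q^{\ZZ_{\geq0}}$, $a<b$. The normalized product of the corresponding polynomials in one variable may serve as $p$ in Section \ref{qva}. This proves quasi-commutativity.

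By induction on the length of $w$,
\begin{equation}\label{rhow}
\rho(w)\in\FF^\times z^{-h-N}E_{M(w)}(z)\otimes t^{\wt w},
\end{equation}
where $h$ is the number of letters $Y$ in $w$ and $N$ depends only on $M(w)$. The step from $w$ to $Yw$ is immediate. For the step to $X_iw$, use \eqref{factor} and take $p(\xi)$ proportional to $\prod_{(j,u)\in M(w)}g_{ij}(u_i,u\q^{n_i}\xi)$.

For $w\in\mathcal W$, the configuration $M(w)$ is a set by (a1), and it is not null by (a2) and Theorem \ref{zeros}. By (a1), $M(w)$ determines the order and the positions of the letters $X_i$. So $M(w)$ and $h$ determine $w$. Now \eqref{rhow} and Lemma \ref{indep} show that the $\rho(w)$, $w\in\mathcal W$, are linearly independent, even at $t=1$.

The elements \eqref{rel1} lie in $J$ by \eqref{exch}. The words \eqref{rel2} lie in $J$ because their configurations contain null strings. Modulo \eqref{rel1}, the letters of weight zero commute up to nonzero scalars and have square zero. So every word is congruent to zero or to a multiple of a word satisfying (a1). If the latter violates (a2), it has a factor \eqref{rel2}. This proves (w2) and, in view of (w1), the description of $J$. Property (w3) is clear.
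\end{proof}

We arrive at the main result of the paper.

\begin{thm}\label{main}
Let $L$ be a restricted module with $c=c(L)\neq0$, and assume \eqref{nopoles}. Let $V$ be the graded nonlocal $\q$-vertex algebra generated by the $x_i(z,t)$.
\begin{enumerate}[(a)]
\item Up to isomorphism, $V$ depends on $L$ only through $c$. The admissible monomials are linearly independent and remain so at $t=1$.
\item They form a basis of $V$ if and only if $c=\infty$ or
\begin{equation}\label{regular}
\text{no $m_i$ is an integer greater than }\max(n_i,1).
\end{equation}
\item In that case $V\cong F_0/J_0$, where $J_0$ is the $D$-stable ideal generated by \eqref{rel1} and, if $c<\infty$, by the elements
\begin{equation}\label{rel3}
X_i\,w_1Z_1\,w_2Z_2\cdots w_{c_i}Z_{c_i}.
\end{equation}
Here the $w_l$ are words of weight zero, and either $m_i=n_i$ and all $Z_l=X_i$, or $(m_i,n_i)=(1,0)$ and $Z_l\in\{DX_i\}\cup\{X_jX_i:n_j=1\}$.
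\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Proposition \ref{model} and Lemma \ref{words}(a), as $V\cong F_0/(F_0\cap J)$. If $c=\infty$, Lemma \ref{words}(b) applies at once. Let $c<\infty$.

Assume \eqref{regular}. Words \eqref{rel2} exist only if $m_i=n_i$ or $(m_i,n_i)=(1,0)$. In the first case they are already of the form \eqref{rel3}. In the second case each $w_l$ in \eqref{rel2} has one letter of weight one, and its other letters have weight zero. Using \eqref{rel1}, move the letters which follow the letter of weight one past the next $X_i$. It is thus enough to keep the generators in which every $w_l$ ends with its letter of weight one. If $w$ has weight zero, then $X_iwX_i\equiv0$ modulo \eqref{rel1}, so
\[
X_i\,w\,YX_i\equiv(\q-1)X_i\,w\,D(X_i).
\]
Applying this from right to left turns these generators into nonzero multiples of the elements \eqref{rel3}. Hence $J$ is generated by \eqref{rel1} and \eqref{rel3}, which lie in $F_0$. Lemma \ref{words}(b) gives the basis and part (c).

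Now assume that \eqref{regular} fails for some $i$. Then $w=(X_iY^{m_i-n_i})^{c_i}X_i$ lies in $J$. The element $\partial w$ is a combination of the $c_i$ distinct words obtained by deleting one $Y$, and each coefficient is a power of $\q$ times $[m_i-n_i]\neq0$. Each of these words has exactly $c_i+1$ letters $X_i$. Consecutive positions differ by $m_i$, except for one difference $m_i-1\geq1$. So these words lie in $\mathcal W$, and $\partial w\notin J$. By Lemma \ref{words}(c), the admissible monomials do not span $V$.
\end{proof}

\begin{cor}\label{cases}
Let $\g$ be any simple Lie algebra and $L$ a restricted module with $c=c(L)\neq0$.
\begin{enumerate}[(a)]
\item Let $\q=q^{2\ell}$ and $u_i=1$. For all weights $n_i\geq0$, the admissible monomials form a basis of $V$.
\item Let $c<\infty$, $\q=q^2$, $n_i=s_i$ and $u_i=\pm1$, with opposite signs at adjacent nodes; in types $ADE$ one may instead take all $u_i=1$. Then $V$ is the quotient of $F_0$ by the $D$-stable ideal generated by the $X_i^{c_i+1}$. It has the quasi-particle basis
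\begin{equation}\label{qp}
\rho(w_1)_{r_1}\cdots\rho(w_k)_{r_k}\vac,\qquad r_1,\ldots,r_{k-1}\leq-2,\quad r_k\leq-1,\quad k\geq0,
\end{equation}
where the $w_l$ run over the nonempty words in the $X_i$ with no factor $X_i^{c_i+1}$.
\item The algebra $V_{c,0}$ is the quotient of $F_0$ by the $D$-stable ideal generated by $X^2$ and $X(DX)^c$. It has the basis
\[
x(z,t)_{r_1}\cdots x(z,t)_{r_k}\vac,\qquad r_1,\ldots,r_{k-1}\leq-2,\quad r_k\leq-1,\quad k\geq0,
\]
where no $c$ consecutive terms of $r_1,\ldots,r_{k-1}$ are all equal to $-2$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), condition \eqref{nopoles} holds because $0<|b_{ij}|<2\ell$, and \eqref{regular} holds because $m_i=s_i/\ell\leq1$. In (b), condition \eqref{nopoles} is clear and $m_i=n_i>0$. The basis \eqref{qp} is given by Lemma \ref{words}(b) when the $w_l$ are chosen to be the maximal factors without $Y$. Part (c) is the case $\g=\slt$, $n_1=0$ of (a) and of Theorem \ref{main}(c); see Remark \ref{level}.
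\end{proof}

For $\g=\slt$ and $L=L(\Lambda_0)^{\otimes c}$, the basis \eqref{qp} is the one in \cite[Theorem 3.10]{Ko2}.

\begin{rem}
If all $u_i=1$, or if $\q=q^2$, then \eqref{nopoles} is necessary for quasi-commutativity, so it is no restriction. Indeed, in these cases its failure gives $u_j\q^k=q^{-b_{ij}}u_i$ for some adjacent $i,j$ and $k\geq n_i$. Suppose that $p(z_2/z_1)e_i(u_iz_1)e_j(u_j\q^{n_i}z_2)\in\Hom(L,L((z_1,z_2)))$, with $p$ as in Section \ref{qva}. Multiplying by $g_{ij}(u_iz_1,u_j\q^{n_i}z_2)$ and setting $z_2=\q^{k-n_i}z_1$ shows that $\{(i,u_i),(j,u_j\q^k)\}$ is null. The second point has a successor and no predecessor, so \eqref{commf} gives $e_i(z)=0$. This contradicts $c\neq0$.

Condition \eqref{regular}, on the other hand, can fail. An example is $G_2$ with $\q=q^2$ and $u_i=n_i=1$. In such cases Proposition \ref{model} still describes $V$ as a subalgebra of $F/J$, but for $c<\infty$ we do not know a basis.
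\end{rem}

\begin{rem}
The elements $x_i^\mp(k)$, $-a_i(k)$, $K_i$, $\gamma^{-1/2}$, $q^{-d}$ satisfy Drinfeld's relations with $q^{-1}$ in place of $q$. So the results also hold for the currents $x_i^-(z)$, with $q$ inverted. Furthermore, the proofs of Theorems \ref{zeros} and \ref{main} use only that the Cartan matrix is indecomposable and symmetrizable and satisfies \eqref{ineq}. They apply unchanged to the quantum affinization of any such generalized Cartan matrix, in particular of any affine one other than $A_1^{(1)}$.
\end{rem}

\subsection{Character formulae}

Let $1\leq c<\infty$. As in \cite{Ko1,Ko2}, a character is obtained by assigning a degree to each basis element. In character formulae $q$ is a formal variable and $(q;q)_k=(1-q)\cdots(1-q^k)$.

Following \cite{Ko2}, give the element \eqref{qp} the degree $-(r_1+2r_2+\cdots+kr_k)$. We also record its number of letters $X_i$ by a variable $\zeta_i$. For a single generator $x$ of weight zero, attach to $x_{r_1}\cdots x_{r_k}\vac$ the partition
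\begin{equation}\label{lambda}
\lambda=(\lambda_1,\ldots,\lambda_k),\qquad\lambda_l=1+\sum_{a\geq l}(-r_a-1),
\end{equation}
and the degree $\lambda_1+\cdots+\lambda_k$. Formula \eqref{lambda} is a bijection between finite sequences of negative integers and partitions.

\begin{thm}\label{char}
For the algebra $V$ of Corollary \ref{cases}(b),
\[
\ch_\q V=\sum_{k\geq0}\frac{q^{k^2}}{(q;q)_k}\Big(\frac{S}{1-S}\Big)^k,\qquad S=\sum_{i\in I}\frac{\zeta_i-\zeta_i^{c_i+1}}{1-\zeta_i^{c_i+1}}.
\]
Furthermore,
\[
\ch_\q V_{c,0}=\sum_{j,r\geq0}\frac{(-1)^j\,q^{\binom{r+(c+1)j+1}{2}+(c+1)\binom j2}}{(q^{c+1};q^{c+1})_j\,(q;q)_r}.
\]
\end{thm}

\begin{proof}
The sum over $r_1,\ldots,r_k$ in \eqref{qp} is $q^{k^2}/(q;q)_k$. Let $B$ be the generating series of the words allowed as $w_l$, and $B_i$ that of those which begin with $X_i$. Removing the initial run of letters $X_i$ gives $B_i=(\zeta_i+\cdots+\zeta_i^{c_i})(1+B-B_i)$. Solving for $B_i$ and summing over $i$ yields $B=S(1+B)$, which proves the first formula.

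Under \eqref{lambda}, the basis of $V_{c,0}$ corresponds to the partitions into distinct parts which do not contain $c+1$ consecutive integers. Their generating series is the stated double sum by \cite[Theorem 1.1]{BMN}.
\end{proof}

For $\g=\slt$ we have $S/(1-S)=\zeta+\cdots+\zeta^c$, and $\zeta=1$ gives \cite[Theorem 3.13]{Ko2}. For $c=1$ the second formula is the Rogers--Ramanujan series obtained in \cite{Ko1}.

\subsection{The Andrews--Gordon character}

Let $\g=\slt$ and $1\leq c=c(L)<\infty$. We omit the colour. The commutative current of Ding and Feigin \cite{DF2} is
\[
\bar e(z)=e(z)G(z),\qquad G(z)=\exp\Big(-(q-q^{-1})\sum_{k>0}\frac{q^{2k}\gamma^{k/2}}{1+q^{2k}}a(k)z^{-k}\Big).
\]
It lies in $\EE(L)$ by Lemma \ref{inv}. By \eqref{heis}, $(z-w)G(z)e(w)=(z-q^2w)e(w)G(z)$, and so
\begin{equation}\label{dfprod}
\prod_{a<b}(z_a-z_b)\,\bar e(z_1)\cdots\bar e(z_k)=E(z_1,\ldots,z_k)G(z_1)\cdots G(z_k).
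\end{equation}
Applied to a vector, the right-hand side is an antisymmetric element of $L((z_1,\ldots,z_k))$, so it is divisible there by $\prod_{a<b}(z_a-z_b)$. Multiplication by this polynomial is injective on $L((z_1))\cdots((z_k))$. Hence $\bar e(z_1)\cdots\bar e(z_k)\in\Hom(L,L((z_1,\ldots,z_k)))$.

Set
\[
\q=q^{-2c-2},\qquad\bar x(z,t)=\bar e(z)q^{-2d}\otimes1.
\]
This choice is suggested by the work of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, in which Gordon's partitions index Macdonald polynomials at the same resonance of the two parameters. Since $q^{-2d}\bar e(z)=\bar e(zq^2)q^{-2d}$, the set $\{\bar x(z,t),y\}$ is quasi-commutative with $p=1$. Let $\overline V_c$ be the graded nonlocal $\q$-vertex algebra generated by $\bar x(z,t)$.

\begin{thm}\label{gordon}
The monomials $\bar x(z,t)_{r_1}\cdots\bar x(z,t)_{r_k}\vac$ whose partitions \eqref{lambda} satisfy $\lambda_l-\lambda_{l+c}\geq2$ for $1\leq l\leq k-c$ form a basis of $\overline V_c$. Consequently,
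\begin{align*}
\ch_\q\overline V_c&=\sum_{N_1\geq\cdots\geq N_c\geq0}\frac{q^{N_1^2+\cdots+N_c^2}}{(q;q)_{N_1-N_2}\cdots(q;q)_{N_{c-1}-N_c}(q;q)_{N_c}}\\
&=\prod_{\substack{n\geq1\\ n\not\equiv0,\pm(c+1)\ (\mathrm{mod}\ 2c+3)}}\frac1{1-q^n},
\end{align*}
which is the character of the principal subspace $W(c\Lambda_0)$.
\end{thm}

\begin{proof}
Let $w$ be a word with $k$ letters $X$ and $h$ letters $Y$. Let $\mu_l$ be the number of letters $Y$ to the left of the $l$th letter $X$, and put $\eta_l=l-1-(c+1)\mu_l$. Then
\begin{equation}\label{rhobar}
\rho(w)\in\FF^\times z^{-h}\,\bar e(zq^{2\eta_1})\cdots\bar e(zq^{2\eta_k})\,q^{-2kd}\otimes t^h.
\end{equation}
Let $\mathcal W$ now be the set of words with $\mu_{l+c}-\mu_l\geq2$ for $1\leq l\leq k-c$. It satisfies (w3).

A word outside $\mathcal W$ has a factor $X^{c+1}$ or $X^aYX^{c+1-a}$, $1\leq a\leq c$. For each of these factors the numbers $\eta_l$ are, in some order, $c+1$ consecutive integers. By \eqref{dfprod} and Theorem \ref{zeros}, the factors lie in $J$. This gives (w2).

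Let $w\in\mathcal W$, and suppose that $b-a=jc+j'$ with $j\geq1$ and $0\leq j'<c$. Then $\mu_b-\mu_a\geq2j$, so
\begin{equation}\label{gap}
\eta_a-\eta_b\geq2j(c+1)-jc-j'\geq3\qquad\text{whenever }b-a\geq c.
\end{equation}
Also, $\eta_l\equiv l-1$ modulo $c+1$. By \eqref{gap}, the $\eta_l$ in each residue class are strictly decreasing. Hence all the $\eta_l$ are distinct, and their set, together with $h$, determines $w$.

If $\eta_b=\eta_a+1$, then $b\equiv a+1$ modulo $c+1$, while $|b-a|<c$ by \eqref{gap}. Thus $b=a+1$ and $\mu_b=\mu_a$. So $c+1$ consecutive integers among the $\eta_l$ would give $\mu_{a+c}=\mu_a$ for some $a$, which is excluded. By Theorem \ref{zeros}, the set with coordinates $q^{2\eta_l}$ is not null. Conjugation by $K$ separates the elements \eqref{rhobar} with different $k$. For fixed $k$, they are linearly independent by \eqref{dfprod} and Lemma \ref{indep}. This gives (w1).

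It follows that $J$ is generated by $X^{c+1}$ and the words $X^aYX^{c+1-a}$. Since
\[
(\q-1)X^aD(X)X^{c-a}=X^aYX^{c+1-a}-X^{a+1}YX^{c-a},
\]
it is also generated by $X^{c+1}$ and the elements $X^aD(X)X^{c-a}$, $0\leq a\leq c$, which lie in $F_0$. Lemma \ref{words}(b) now gives the basis, because $\lambda_l-\lambda_{l+c}=\mu_{l+c}-\mu_l$. The two expressions for the generating series of these partitions are due to Andrews and Gordon (see \cite[Chapter 7]{An}), and the identification with the character of $W(c\Lambda_0)$ is in \cite{FS}.
\end{proof}

\end{document}
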